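\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\div}{\mathrm{div}}
\begin{document}

\begin{center}
\Large
\textbf{Minimal Surfaces in Spheres, Isoperimetric Inequalities and Calibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\small
\noindent\textbf{Abstract:} We prove the sharp inequality $4\pi A-A^2\le L^2$
for compact minimal surfaces of the unit sphere $\Sp^n$ whose diameter is at
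most $\pi/3$, or whose area is at most $1/100$. The codimension and the
topology are arbitrary, and equality holds only for totally geodesic round
discs. For nonminimal surfaces the same holds with $L+\int|H|$ in place of $L$.
Whether the restriction on the size can be removed is not decided here.

The proof combines a recent estimate of Li, Wu and Zhou with an explicit pair
of vector fields on a spherical cap.

\vspace{4mm}
\noindent\textbf{R\'esum\'e :} Nous \'etablissons l'in\'egalit\'e optimale
$4\pi A-A^2\le L^2$ pour les surfaces minimales compactes de $\Sp^n$ de
diam\`etre au plus $\pi/3$ ou d'aire au plus $1/100$, sans hypoth\`ese sur la
codimension ni sur la topologie.

\vspace{4mm}
\noindent\textbf{Mathematics Subject Classifications (2020):} 53C42, 53A10, 49Q05.

\vspace{4mm}
\noindent\textbf{Key words:} minimal surface, sphere, isoperimetric inequality,
Sobolev inequality, calibration.

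\vspace{8mm}
\normalsize

\section*{Introduction}

The area $A$ and the boundary length $L$ of a domain in the unit sphere $\Sp^2$
satisfy
$$
4\pi A-A^2\le L^2,
$$
and the round discs are the extremal domains (cf. \cite{Osserman}). A minimal
surface of $\Sp^n$ has Gauss curvature at most $1$. By a theorem of G.~Bol
\cite{Bol}, it therefore satisfies the same inequality if it is a topological
disc. For other topologies the curvature bound is not enough, and it is an old
question whether minimality makes up for this (cf. \cite{Choe-survey} for a
survey of the problem in the three space forms).

In Euclidean space the corresponding inequality $4\pi A\le L^2$ goes back to
T.~Carleman \cite{Carleman} for discs. It was proved without topological
assumption by S.~Brendle \cite{Brendle} in codimension at most two, and by
B.-X.~Han and Z.-F.~Xu \cite{Han-Xu} in codimension at most four; these two
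results hold for submanifolds of any dimension. For surfaces, Y.~Li, Y.~Wu and
J.~Zhou \cite{LWZ} have just removed the restriction on the codimension:
\emph{any compact surface immersed in $\R^m$ satisfies}
$$
2\sqrt{\pi A}\le L+\int|H|.
$$

In negative curvature, J.~Choe and R.~Gulliver \cite{CG1} obtained the sharp
inequality for minimal surfaces of hyperbolic space with radially connected
boundary (cf. \cite{Choe} for variable curvature). Less is known in the sphere.
The inequalities of \cite{CG2} bound a modified area, in which the area element
is weighted by the cosine of the distance to a point, and those of
\cite{Hoffman-Spruck} are not sharp. Regarding a minimal surface of $\Sp^n$ as a
surface of $\R^{n+1}$ only gives $2\sqrt{\pi A}\le L+2A$. To our knowledge, the
sharp inequality has not been published for surfaces of arbitrary topology,
however small they are assumed to be.

We prove it here, in every codimension, under an explicit bound on the size of
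the surface. We follow the scheme of \cite{LWZ}, which is related to
\cite{Banchoff-Pohl} and \cite{Helein}. It consists in estimating from both
sides the sum $J+E$ of two double integrals. The lower estimate is obtained by
averaging over projections onto planes, and it passes to the sphere without
loss. The upper estimate is a calibration argument, and the Euclidean one cannot
be used: it sees the mean curvature of the sphere in $\R^{n+1}$, and it is
strict on spherical discs. Our contribution is a spherical calibration, which
is exact on all round discs of radius at most $\pi/6$.

The first section sets the notation and states the two results of \cite{LWZ}
that we use. In the second section we construct the calibration. The third
section contains the proof of the first case of our main result, and the fourth
section deduces the second case from it (cf. theorems \ref{thm-diam} and
\ref{thm-area}):

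\begin{thm*}
Let $i:\Sigma\to\Sp^n$ be an immersion of a compact surface with smooth
boundary, with area $A$, boundary length $L$ and mean curvature vector $H$.
Assume that $\diam\,i(\Sigma)\le\frac{\pi}{3}$ or that $A\le\frac{1}{100}$.
Then
$$
4\pi A-A^2\le\Bigl(L+\int_\Sigma|H|\,d\mu\Bigr)^2,
$$
with equality if and only if $i$ is an embedding onto a round disc of a
totally geodesic $\Sp^2$.
\end{thm*}

The surface may be disconnected or nonorientable, and the two numerical bounds
do not depend on $n$. We also obtain a Sobolev inequality and a sharp
Faber--Krahn inequality.

We stress that this does not solve the problem for large surfaces. We do not
claim that the constants $\frac{\pi}{3}$ and $\frac{1}{100}$ are the best the
method can give, but remark \ref{rem-limit} shows that our calibration has no
extension to the whole sphere.

\section{Preliminaries}

\subsubsection*{First variation}

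Throughout, $\Sigma$ is a nonempty compact surface with smooth, possibly empty,
boundary, and $i:\Sigma\to\Sp^n\subset\R^{n+1}$ is a smooth immersion, $n\ge2$.
In formulas we write $x$ for $i(x)$. Let $\mu$ be the induced area measure, $\ell$
the length measure of $\partial\Sigma$, and $\nu$ the outer unit conormal. The
mean curvature vector $H$ is the trace of the second fundamental form in
$\Sp^n$, so that $\Delta i=H-2i$. We put
$$
\lambda=\ell+|H|\mu,\qquad M=\lambda(\Sigma)=L+\int_\Sigma|H|\,d\mu .
$$
Orient each boundary circle arbitrarily. As in \cite{LWZ}, we define two vector
fields $\lambda$-almost everywhere. On $\partial\Sigma$, $\eta=\nu$ and $\tau$ is
the positive unit tangent vector. At interior points where $H\ne0$,
$\eta=-H/|H|$ and $\tau=0$. Both fields are tangent to the sphere, and
$$
|\eta|=1,\qquad|\tau|\le1,\qquad\eta\cdot\tau=0 .
$$
If $Z$ is a vector field of $\Sp^n$ and $S$ a tangent $2$-plane, $\div_SZ$
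denotes the trace of $\nabla Z$ on $S$. For Lipschitz $Z$ and $\varphi$ we have
\begin{equation}
\int_\Sigma\div_{T_x\Sigma}Z\,d\mu=\int_\Sigma Z\cdot\eta\,d\lambda,
\qquad
\int_\Sigma d\varphi(\tau)\,d\lambda=0,
\label{eqn-var}
\end{equation}
the derivatives being taken along $\Sigma$ and $\partial\Sigma$ respectively.

Since $i$ is an immersion of a compact surface, the preimage of a ball of radius
$\varepsilon$ has $\mu$-measure $O(\varepsilon^2)$ and $\lambda$-measure
$O(\varepsilon)$, uniformly in the centre. Hence the pairs with $i(x)=i(p)$ are
negligible in all the double integrals below, and these integrals converge
absolutely.

\subsubsection*{The estimates of Li, Wu and Zhou}

The following statement is inequality (3.11) and Theorem 1.3 of \cite{LWZ}.

\begin{thm}[\cite{LWZ}]
Let $Y:\Sigma\to\R^m$ be a smooth immersion of a compact surface with smooth
boundary, and let $H_Y=\Delta Y$. Orient the boundary circles arbitrarily, and
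write $z=Y(x)-Y(p)$.
\begin{enumerate}
\item The integrals
\begin{eqnarray*}
J_Y&=&\int_\Sigma\Bigl(-\int_{\partial\Sigma}\frac{z\cdot\nu(p)}{|z|^2}\,d\ell(p)
+\int_\Sigma\frac{z\cdot H_Y(p)}{|z|^2}\,d\mu(p)\Bigr)d\mu(x),\\
E&=&\int_{\partial\Sigma}\int_{\partial\Sigma}
\frac{(z\cdot\tau(x))(z\cdot\tau(p))}{|z|^2}\,d\ell(x)\,d\ell(p)
\end{eqnarray*}
satisfy $J_Y+E\ge4\pi A$.
\item For any nonnegative $f\in C^\infty(\Sigma)$,
$$
2\sqrt\pi\,\|f\|_{L^2(\Sigma)}\le\int_\Sigma\bigl(|\nabla f|+f|H_Y|\bigr)d\mu
+\int_{\partial\Sigma}f\,d\ell .
$$
\end{enumerate}
\label{thm-LWZ}
\end{thm}

The first point is proved by projecting the surface to a plane by a Gaussian
random linear map. If $N$ is the number of preimages of a point and $W$ is the
winding number of the projected boundary around it, then $N$ and $W$ have the
same parity. Thus $N^2+W^2\ge2N$, and this inequality is integrated and averaged.

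Take $Y=i$. Then $H_Y(p)=H(p)-2p$ and $-2p\cdot(x-p)=|x-p|^2$, while
$\eta(p)\cdot p=0$. Therefore $J_Y=J+A^2$, where
$$
J=\int_\Sigma\int_\Sigma\frac{-x\cdot\eta(p)}{|x-p|^2}\,d\mu(x)\,d\lambda(p).
$$
So any compact surface of the sphere satisfies
\begin{equation}
J+E\ge4\pi A-A^2 .
\label{eqn-lower}
\end{equation}

\subsubsection*{Pairs of vectors}

Let $G$, $V$ be two vectors of a Euclidean space. The sum of the two singular
values of the matrix with columns $G$ and $V$ is
$(|G|^2+|V|^2+2|G\wedge V|)^{1/2}$. By the duality between this norm and the
operator norm, any orthogonal vectors $\xi_1$, $\xi_2$ of length at most $1$
satisfy
\begin{equation}
\xi_1\cdot G+\xi_2\cdot V\le\bigl(|G|^2+|V|^2+2|G\wedge V|\bigr)^{1/2}.
\label{eqn-nuclear}
\end{equation}

\section{A calibration on a spherical cap}

Our goal is to show that $J+E\le M^2$. For fixed $p$, we shall bound the
integrand of $J$ by the divergence of a vector field $G$. We shall then subtract
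an exact form from the integrand of $E$, and estimate the two resulting terms
together by (\ref{eqn-nuclear}). This plan, and the idea of building both fields
from functions of one angle, come from the Euclidean argument of \cite[\S4]{LWZ}.

\subsubsection*{The profile function}

For $t\in[-1,1]$ we write $s=\sqrt{1-t^2}$, $t_-=\max(-t,0)$ and $w=1-t$. Let
$$
b(t)=\frac{(1+t)^2}{6}\quad\mbox{if }t\le0,\qquad
b(t)=\frac{26-9w-5w^3}{72}\quad\mbox{if }t\ge0,
$$
and put $k=\frac12-b$ and $q=b'$. Thus
$$
q(t)=\frac{1+t}{3}\quad\mbox{if }t\le0,\qquad
q(t)=\frac{3+5w^2}{24}\quad\mbox{if }t\ge0 .
$$
Both expressions give $b(0)=\frac16$ and $q(0)=\frac13$, so $b$ is $C^1$ with
Lipschitz derivative. Moreover $q\ge0$ and $0\le b<\frac12$, and $b$ vanishes
only at $t=-1$. For a parameter $c$ we set
\begin{eqnarray*}
a&=&t(1-b)+t_-+s^2q,\\
\omega&=&\tfrac{1+c}{2}\,t+c\,t_-+c\,s^2q,\\
d&=&\tfrac{1+c}{2}+s^2q'-3tq+(t_-)'.
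\end{eqnarray*}
At $t=0$, $d$ stands for either of its one-sided limits.

\begin{lem}
For all $t\in[-1,1]$ and $c\in[\frac12,1]$ we have
\begin{equation}
qa\le(1+c)\,k\,\bigl(\tfrac12-ck\bigr)
\label{eqn-det}
\end{equation}
and
\begin{equation}
\begin{pmatrix}\omega+c\,t_-&sd/2\\ sd/2&c\,s^2q+c\,t_-\end{pmatrix}\ge0 .
\label{eqn-psd}
\end{equation}
\label{lem-profile}
\end{lem}

\begin{proof}
The right side of (\ref{eqn-det}) is concave in $c$, and the left side does not
depend on $c$. So (\ref{eqn-det}) reduces to the cases $c=1$ and $c=\frac12$,
that is to
$$
qa\le2kb\qquad\mbox{and}\qquad qa\le\tfrac34k(1-k).
$$

\emph{First case: $t\le0$.} Write $v=-t\in[0,1]$. Then $a=vb+s^2q$ and
$q^2=\frac23b$, so
$$
qa=b\,\frac{2+v-3v^2}{3}\le b\,\frac{2+2v-v^2}{3}=2kb .
$$
As $b\le\frac16$ we also have $2b\le\frac34(\frac12+b)=\frac34(1-k)$. This proves
(\ref{eqn-det}).

Next, $d=\frac13(1-v)(1+4v)-\frac{1-c}{2}$, and the first term lies in
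$[0,\frac{25}{48}]$. Hence $-\frac14\le d\le\frac{1}{48}+\frac c2$, which gives
$|d|\le\frac{2c}{3}$. The diagonal entries in (\ref{eqn-psd}) are
$$
cs^2q+\tfrac{3c-1}{2}\,v\ge c\bigl(s^2q+\tfrac v2\bigr)
\qquad\mbox{and}\qquad c(s^2q+v).
$$
They are nonnegative, and their product is at least
$$
c^2\Bigl(s^2q+\frac{2v}{3}\Bigr)^2=\frac{c^2}{9}(1+v-v^2+v^3)^2
\ge\frac{c^2}{9}\ge\frac{s^2d^2}{4}.
$$
This proves (\ref{eqn-psd}).

\emph{Second case: $t\ge0$.} Here $w\in[0,1]$, $s^2=2w-w^2$, and
\begin{eqnarray*}
72k&=&10+9w+5w^3,\\
72a&=&46-19w-18w^2+35w^3-20w^4,\\
24\omega&=&12(1+c)t+c(2w-w^2)(3+5w^2),\\
24d&=&12(1+c)-9+9w-35w^2+25w^3 .
\end{eqnarray*}
Expanding, we find
$$
5184\,(2kb-qa)=(1-w)(106+565w-125w^2+5w^3+275w^4-250w^5),
$$
which is nonnegative since $w^2\le w$ and $w^5\le w^4$. Similarly,
$$
6912\,\bigl(\tfrac34k(1-k)-qa\bigr)
=(68+696w-785w^2+220w^3)+w^4(510-700w+375w^2).
$$
The first bracket is positive because $696w+220w^3\ge782w^2$, and the second has
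negative discriminant. This proves (\ref{eqn-det}).

For (\ref{eqn-psd}) it is enough to show that
$\bigl(\begin{smallmatrix}\omega&d/2\\ d/2&cq\end{smallmatrix}\bigr)\ge0$. This
matrix is affine in $c$ and has nonnegative diagonal entries, so we only have to
check its determinant for $c=1$ and $c=\frac12$. Using $t+w=1$, we write
$576\,(4cq\omega-d^2)$ as a homogeneous polynomial in $t$ and $w$. For $c=1$ it
equals
$$
t^3(63t^3-108t^2w-72tw^2+1692w^3)+1688t^2w^4+880tw^5+60w^6,
$$
and for $c=\frac12$ it equals
$$
t^3(27t^3-90t^2w-135tw^2+960w^3)+680t^2w^4+352tw^5 .
$$
By the arithmetic-geometric inequality, $90t^2w\le20t^3+270w^3$ and
$135tw^2\le5t^3+270w^3$. Therefore
$$
90t^2w+135tw^2\le25t^3+540w^3,\qquad
108t^2w+72tw^2\le30t^3+648w^3,
$$
and both polynomials are nonnegative.
\end{proof}

\subsubsection*{The vector fields}

Fix $p\in\Sp^n$ and a unit vector $\eta_0\in T_p\Sp^n$. Let $C$ be the set of
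points whose distance $r$ to $p$ satisfies $0<r\le\frac\pi3$. On $C$ we put
$c=\cos r\in[\frac12,1)$ and $\sigma=\sin r$, and we write
$$
x=c\,p+\sigma(-t\,\eta_0+s\,m),
$$
where $m$ is a unit vector orthogonal to $p$ and $\eta_0$. If $s=0$, any such $m$
will do. The function $t=-x\cdot\eta_0/\sigma$ is smooth on $C$. The vectors
$e_1=\nabla r$ and $e_2=s\eta_0+tm$ are orthonormal and tangent to the sphere at
$x$, and $\sigma\nabla t=-se_2$. We define
\begin{equation}
G=a\,e_1+s\bigl(\tfrac12-ck\bigr)e_2,\qquad
V=s(1+c)k\,e_1+s^2q\,e_2 .
\label{eqn-fields}
\end{equation}
Note that $G=a\nabla r-\sigma(\frac12-ck)\nabla t$. So $G$ is bounded, locally
Lipschitz, and smooth on each of the sets $\{t\ge0\}$ and $\{t\le0\}$.

\begin{prop}
For any $x\in C$ and any $2$-plane $S\subset T_x\Sp^n$,
$$
\div_SG\ge\frac{(1+c)\,t}{2\sigma}=\frac{-x\cdot\eta_0}{|x-p|^2}.
$$
On $\{t=0\}$ this holds for both one-sided derivatives of $G$.
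\label{prop-div}
\end{prop}

\begin{proof}
The equality follows from $|x-p|^2=2(1-c)$. For the inequality we may assume
$s>0$, by continuity. With $t=\cos\vartheta$, the metric of the sphere is
$dr^2+\sigma^2(d\vartheta^2+s^2g_{\Sp^{n-2}})$ and $e_2=\partial_\vartheta/\sigma$.
Write $G=ae_1+fe_2$. The function $a$ does not depend on $r$. Thus, for $\xi$
orthogonal to $e_1$ and $e_2$,
\begin{eqnarray*}
\sigma\nabla_{e_1}G&=&\sigma f_r\,e_2,\\
\sigma\nabla_{e_2}G&=&(a_\vartheta-cf)\,e_1+(f_\vartheta+ca)\,e_2,\\
\sigma\nabla_\xi G&=&(ca+tf/s)\,\xi .
\end{eqnarray*}
Using $f=s(\frac12-ck)$, $k'=-q$ and $\partial_\vartheta=-s\,\partial_t$, we get
$$
ca+\frac{tf}{s}=\omega,\qquad f_\vartheta+ca=\omega-cs^2q,
$$
$$
\sigma f_r-cf=s\bigl(k-\tfrac c2\bigr),\qquad
a_\vartheta=-s\bigl(\tfrac12+k+s^2q'-3tq+(t_-)'\bigr).
$$
The last two expressions add up to $-sd$. Hence the symmetric part of
$\sigma\nabla G$ is $\omega\,\mathrm{Id}-\cQ$, where $\cQ$ vanishes on the
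orthogonal complement of $e_1$, $e_2$ and has the matrix
$$
\begin{pmatrix}\omega&sd/2\\ sd/2&cs^2q\end{pmatrix}
$$
on their span. Since $cs^2q\ge0$, $\cQ$ has at most one negative eigenvalue. By
(\ref{eqn-psd}), this eigenvalue is at least $-ct_-$. The trace of $\cQ$ on $S$ is
at most the sum of its positive eigenvalues, so it is at most $\tr\,\cQ+ct_-$.
Consequently
$$
\sigma\,\div_SG\ge2\omega-\tr\,\cQ-ct_-=\omega-cs^2q-ct_-=\tfrac{1+c}{2}\,t .
\qedhere
$$
\end{proof}

Now let $\tau_0\in T_p\Sp^n$ be orthogonal to $\eta_0$, with $|\tau_0|\le1$. We put
$$
\varphi(x)=(x\cdot\tau_0)\,b(t),\qquad\varphi(p)=0 .
$$
This function is $C^1$ on $C$ and Lipschitz on $C\cup\{p\}$. Write $z=x-p$, and
let $R\xi=2(z\cdot\xi)z/|z|^2-\xi$ be the reflection of $\R^{n+1}$ in the line
spanned by $z$.

\begin{prop}
Let $x\in C$, and let $\eta_1,\tau_1\in T_x\Sp^n$ be orthogonal vectors of length
at most $1$. Then
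$$
\eta_1\cdot G+\frac{(z\cdot\tau_1)(z\cdot\tau_0)}{|z|^2}-d\varphi(\tau_1)\le1 .
$$
If equality holds, then $\tau_1=R\tau_0$ and $|\tau_0|=1$.
\label{prop-norm}
\end{prop}

\begin{proof}
We have $z\cdot\tau_0=x\cdot\tau_0=\sigma s\,(m\cdot\tau_0)$, and the component of
$z/|z|^2$ tangent to the sphere at $x$ is $\frac{1+c}{2\sigma}e_1$. Therefore
\begin{eqnarray*}
\frac{(z\cdot\tau_1)(z\cdot\tau_0)}{|z|^2}-d\varphi(\tau_1)
&=&b\,\tau_1\cdot R\tau_0
+(x\cdot\tau_0)\Bigl((1-2b)\frac{z}{|z|^2}-q\nabla t\Bigr)\cdot\tau_1\\
&=&b\,\tau_1\cdot R\tau_0+(m\cdot\tau_0)\,\tau_1\cdot V .
\end{eqnarray*}
Let $G_1,G_2$ and $V_1,V_2$ be the components of $G$ and $V$ in
(\ref{eqn-fields}). By (\ref{eqn-det}),
$$
G_2V_1-G_1V_2=s^2\Bigl((1+c)k\bigl(\tfrac12-ck\bigr)-qa\Bigr)\ge0,
$$
so this number is $|G\wedge V|$. It follows that
\begin{eqnarray*}
|G|^2+|V|^2+2|G\wedge V|&=&(G_2+V_1)^2+(G_1-V_2)^2\\
&=&s^2(1-b)^2+\bigl(t(1-b)+t_-\bigr)^2\ \le\ (1-b)^2 .
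\end{eqnarray*}
In the last step we used that, for $t<0$, $t(1-b)+t_-=|t|\,b\le|t|(1-b)$. We apply
(\ref{eqn-nuclear}) with $\xi_1=\eta_1$ and $\xi_2=(m\cdot\tau_0)\tau_1$. The
quantity to be estimated is then at most
$$
1-b+b\,\tau_1\cdot R\tau_0\le1 .
$$
If $b=0$, then $t=-1$ and $G=V=0$, so this quantity vanishes. Equality therefore
requires $b>0$ and $\tau_1\cdot R\tau_0=1$.
\end{proof}

\section{Isoperimetric inequalities for surfaces of the sphere}

For $A\ge0$ we write $I(A)=\sqrt{\max(4\pi A-A^2,0)}$. If $A\le4\pi$, this is the
perimeter of a round disc of area $A$ in $\Sp^2$.

\subsubsection*{The sharp inequality}

\begin{thm}
Let $i:\Sigma\to\Sp^n$ be an immersion of a compact surface with smooth
boundary such that $\diam\,i(\Sigma)\le\frac\pi3$, for the distance of $\Sp^n$.
Then
$$
I(A)\le L+\int_\Sigma|H|\,d\mu,
$$
with equality if and only if $i$ is an embedding onto a round disc of a totally
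geodesic $\Sp^2$.

The corresponding Sobolev inequality is
$$
\int_0^\infty I\bigl(\mu\{|u|>\rho\}\bigr)\,d\rho
\le\int_\Sigma\bigl(|\nabla u|+|H||u|\bigr)\,d\mu
$$
for all $u\in C_c^\infty(\Sigma\setminus\partial\Sigma)$.
\label{thm-diam}
\end{thm}

\begin{proof}
Fix $p\in\Sigma$ at which $\eta$ and $\tau$ are defined. Let $G_p$ and $\varphi_p$
be the field and the function of section 2 for the point $i(p)$, with
$\eta_0=\eta(p)$ and $\tau_0=\tau(p)$. By assumption, $i(\Sigma)$ lies in
$C\cup\{i(p)\}$.

The two smooth fields that define $G_p$ on $\{t\ge0\}$ and $\{t\le0\}$ agree on
$\{t=0\}$. Hence their derivatives along $\Sigma$ agree almost everywhere on the
preimage of that set, and proposition \ref{prop-div} holds $\mu$-almost
everywhere with $S=T_x\Sigma$. We apply (\ref{eqn-var}) to $\chi_\varepsilon G_p$.
Here $\chi_\varepsilon$ is a cutoff function with values in $[0,1]$, equal to $0$
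for $r\le\varepsilon$ and to $1$ for $r\ge2\varepsilon$, and with gradient at most
$2/\varepsilon$. Since $G_p$ is bounded, the term involving
$\nabla\chi_\varepsilon$ is $O(\varepsilon)$. Letting $\varepsilon\to0$ gives
$$
\int_\Sigma\frac{-x\cdot\eta(p)}{|x-p|^2}\,d\mu(x)\le\int_\Sigma G_p\cdot\eta\,d\lambda .
$$
By (\ref{eqn-var}) we also have $\int_\Sigma d\varphi_p(\tau)\,d\lambda=0$.
Integrating in $p$ and using proposition \ref{prop-norm}, we obtain
\begin{multline}
J+E\le\int_\Sigma\int_\Sigma\Bigl(G_p(x)\cdot\eta(x)
+\frac{(z\cdot\tau(x))(z\cdot\tau(p))}{|z|^2}\\
-d\varphi_p(\tau(x))\Bigr)d\lambda(x)\,d\lambda(p)\le M^2 .
\label{eqn-upper}
\end{multline}
Together with (\ref{eqn-lower}), this is the isoperimetric inequality. The
Sobolev inequality follows by applying it to $\{|u|\ge\rho\}$ for the regular
values $\rho>0$ of $|u|$, and integrating in $\rho$ by the coarea formula.

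Round discs give equality. Conversely, assume that $M=I(A)$. For $p_0\in\Sigma$,
the function $h(x)=x\cdot p_0$ is at least $\frac12$ on $\Sigma$, and it satisfies
$\Delta h=-2h$ where $H=0$. So no component of $\Sigma$ is closed and minimal.
In particular $M>0$, and hence $M^2=4\pi A-A^2$.

The integrand in (\ref{eqn-upper}) must then equal $1$ for
$\lambda\otimes\lambda$-almost every pair. By proposition \ref{prop-norm},
$|\tau|=1$ $\lambda$-almost everywhere, so $H\equiv0$. Moreover, by continuity,
$\tau(x)=R\tau(p)$ for all $x,p\in\partial\Sigma$ with $i(x)\ne i(p)$.

The inversion $z\mapsto z/|z|^2$ has differential $-R/|z|^2$. Thus the inversion
centred at $i(p)$ sends a small boundary arc around $x$ to a straight segment.
This arc therefore lies on a circle passing through $i(p)$. The circle is
determined by the arc and $p$ is arbitrary, so $i(\partial\Sigma)$ is a single
circle $\Gamma$. By the diameter bound it is not a great circle.

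Let $\psi$ be a linear form vanishing on $\Gamma$. Then $\Delta\psi=-2\psi$ on
$\Sigma$, so $\div(h^2\nabla(\psi/h))=0$. As $\psi=0$ on $\partial\Sigma$ and
every component has a boundary, $\psi=0$ on $\Sigma$. Hence $i$ maps $\Sigma$ into
the great $2$-sphere containing $\Gamma$.

The number of preimages under $i$ is constant on each of the two open discs
bounded by $\Gamma$. It vanishes on the larger one, by the diameter bound. So $i$
is a covering of the smaller closed disc $D$, with $j\ge1$ sheets. The equality
$L^2=4\pi A-A^2$ now reads $j^2(4\pi|D|-|D|^2)=4\pi j|D|-j^2|D|^2$, which forces
$j=1$.
\end{proof}

The theorem applies to every surface contained in a ball of radius $\frac\pi6$.
For minimal surfaces of small area it gives
$L\ge2\sqrt{\pi A}\,(1-\frac{A}{8\pi}+O(A^2))$, with the optimal correction term.
The Euclidean inequality gives only $L\ge2\sqrt{\pi A}\,(1-\sqrt{A/\pi})$.

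\begin{rem}
The field $G$ has no locally Lipschitz extension to $\Sp^n\setminus\{p\}$ that
satisfies the inequality of proposition \ref{prop-div} everywhere. Indeed,
consider a great $2$-sphere through $p$ tangent to $\eta_0$. The divergence of
such an extension along this sphere has integral zero, and so has
$-x\cdot\eta_0/|x-p|^2$. But the computation above shows that on $C$ the first
exceeds the second by $ct_-/\sigma$, which is positive where $t<0$. The
inequality for surfaces of arbitrary size thus needs a further idea.
\label{rem-limit}
\end{rem}

\section{Surfaces of small area}

A surface of small area may have large diameter, but then $L+\int|H|$ is large
too. This allows us to replace the hypothesis of theorem \ref{thm-diam} by a
bound on the area.

\subsubsection*{A diameter bound}

The next lemma is proved by the argument of P.~Topping \cite{Topping}, with the
constant given by theorem \ref{thm-LWZ}.

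\begin{lem}
Let $Y:\Sigma\to\R^m$ be an immersion of a compact connected surface with smooth
boundary, and let $\lambda_Y=\ell+|H_Y|\mu$. Then the Euclidean diameter of
$Y(\Sigma)$ is at most $\frac8\pi\lambda_Y(\Sigma)$.
\label{lem-diam}
\end{lem}

\begin{proof}
For an interior point $x$, let $B_\rho(x)$ be the preimage of the open ball of
radius $\rho$ centred at $Y(x)$, and let $F(\rho)=\mu(B_\rho(x))$. The second
point of theorem \ref{thm-LWZ}, applied to radial cutoff functions, gives
$$
2\sqrt{\pi F(\rho)}\le F'(\rho)+\lambda_Y(B_\rho(x))
$$
for almost every $\rho$.

We claim that $\lambda_Y(B_\rho(x))>\frac\pi2\rho$ for some $\rho=\rho_x>0$.
Suppose not. Then $F'\ge\frac\pi2\rho$ at almost every $\rho$ where
$F\ge\frac\pi4\rho^2$. As $F$ is nondecreasing, $F-\frac\pi4\rho^2$ is
nondecreasing as long as it is nonnegative. It is positive for small $\rho$,
since $x$ is an interior point. So it stays positive for all $\rho$, which
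contradicts the finiteness of the area.

Let $\zeta$ be a linear form of norm $1$ such that the interval
$\zeta(Y(\Sigma))$ has length equal to the diameter. Let $K$ be a compact
interval contained in its interior. The open intervals with centre
$\zeta(Y(x))$ and radius $\rho_x$ cover $K$. We extract a finite subcover,
indexed by points $x_j$, in which no real number belongs to more than two
intervals. Then no point of $\Sigma$ belongs to more than two of the sets
$B_{\rho_{x_j}}(x_j)$, and
$$
|K|\le\sum_j2\rho_{x_j}\le\frac4\pi\sum_j\lambda_Y\bigl(B_{\rho_{x_j}}(x_j)\bigr)
\le\frac8\pi\lambda_Y(\Sigma).
$$
As $K$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection*{The isoperimetric and Faber--Krahn inequalities}

\begin{thm}
The conclusions of theorem \ref{thm-diam} hold for every immersion
$i:\Sigma\to\Sp^n$ of a compact surface with smooth boundary and area
$A\le\frac1{100}$.
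\label{thm-area}
\end{thm}

\begin{proof}
The function $I$ is strictly concave on $[0,4\pi]$ and vanishes at $0$, so it is
strictly subadditive there. We may therefore assume that $\Sigma$ is connected.
If $M>I(A)$ there is nothing to prove. Otherwise $M\le2\sqrt{\pi A}$. For $Y=i$ we
have $|H_Y|\le|H|+2$, so
$$
\lambda_Y(\Sigma)\le M+2A\le\frac{\sqrt\pi}{5}+\frac1{50}<\frac\pi8 .
$$
By lemma \ref{lem-diam}, $i(\Sigma)$ has Euclidean diameter less than $1$. Its
diameter in $\Sp^n$ is then less than $\frac\pi3$. Theorem \ref{thm-diam} gives
$M=I(A)$ and shows that $\Sigma$ is a round disc. The Sobolev inequality follows
from the coarea formula as before.
\end{proof}

\begin{cor}
Let $\Sigma$ be a compact minimal surface immersed in $\Sp^n$. Assume that
$A\le\frac1{100}$, or that $A<4\pi$ and the diameter is at most $\frac\pi3$. Then
the first Dirichlet eigenvalue of $\Sigma$ is at least that of the round disc of
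area $A$ in $\Sp^2$.
\end{cor}

\begin{proof}
Every regular domain $\Omega\subset\Sigma$ satisfies the same hypothesis, so its
perimeter is at least $I(\mu(\Omega))$. By the usual symmetrization argument
(cf. \cite[chapter IV]{Chavel}), the radial decreasing rearrangement on $\Sp^2$ of
a function vanishing on $\partial\Sigma$ has the same $L^2$ norm and no larger
Dirichlet energy. It is supported in the disc of area $A$, and the comparison of
the Rayleigh quotients gives the result.
\end{proof}

\end{document}
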